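\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{fact}{\bf Fact}
\newtheorem*{note}{\bf Note}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MR}{\mathbb{R}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ord}{\operatorname{ord}}

\title{On the Approach to Equilibrium under the Law of Mass Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2008, Adleman, Gopalkrishnan, Huang, Moisset and Reishus proved that positive concentrations tend to a positive equilibrium in every finite system of reactions that obeys detailed balance and the atomic hypothesis. We give a short proof from first principles. It examines a single limit point of the trajectory, and needs no prior knowledge of the equilibria in its conservation class. We also give a one-page argument that removes the atomic hypothesis. That conclusion was first reached through elaborate constructions of invariant regions; here it comes from a fixed-point lemma.
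\end{abstract}

\section{Introduction}

The question of whether mass action drives concentrations to equilibrium goes back to Horn and Jackson~\cite{HJ} and Horn~\cite{Horn}. In 2008, Adleman, Gopalkrishnan, Huang, Moisset and Reishus~\cite{AGHMR} recast systems of reversible reactions as sets of binomials, called event-systems. Their main theorem~\cite[Theorem~6.1]{AGHMR} answers the question for event-systems that are finite, ``natural'' and ``atomic.'' Our goal is to give a simpler proof of that theorem.

We know of three earlier routes to it:
\begin{enumerate}
\item The original proof studies Taylor coefficients of solutions on the boundary of the orthant, shows that $\omega$-limit sets are invariant, and passes to reduced event-systems to show that all $\omega$-limit points are equilibria. It also uses the existence, uniqueness and local stability of a positive equilibrium in each positive conservation class. Related descriptions of $\omega$-limit sets are due to Vol'pert and Hudjaev~\cite{VH} and to Siegel and MacLean~\cite{SM}.
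\item Gopalkrishnan~\cite{Gop} shows that atomic systems generate prime ideals, and deduces that they have no critical siphons. A theorem of Angeli, De~Leenheer and Sontag~\cite{ADS} then keeps trajectories away from the boundary, and the theory of Horn and Jackson gives convergence.
\item Recent preprints of Craciun~\cite{Cra} and of OpenAI~\cite{OAI} prove convergence without the atomic hypothesis, by constructing invariant regions. Lv, Ni, Wang and He~\cite{LNWH} give a machine-checked account of the second construction and of its application to detailed balance.
\end{enumerate}

Our proof has three steps. Since the Lyapunov function of Horn and Jackson can drop by only a finite amount, \emph{some} limit point $\bs q$ is an equilibrium. Counting atoms shows that $\bs q$ is positive. The Lyapunov function \emph{centered at $\bs q$} then decreases to zero, so the whole trajectory tends to $\bs q$. Only one solution is ever considered. We do not need dynamics on the boundary, an invariance principle, a local stability theorem, siphons or ideals. The existence of a positive equilibrium in each positive conservation class becomes a consequence instead of an ingredient.

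The saving comes from the arrangement of these steps, each of which has precedents. The atom count condenses the one in~\cite[Section~6]{AGHMR}. Centering a decreasing distance at a limit point is the familiar device of Fej\'er monotonicity; for its use with relative entropy, see Csisz\'ar~\cite{Csi}. The invariance principle is also avoided in~\cite{LNWH}, by a descent argument that treats all limit points of a trajectory already known to stay away from the boundary.

The sections proceed from weaker hypotheses to stronger ones.

In Section~\ref{sec:def}, we recall the definitions and state the textbook facts that we use.

In Section~\ref{sec:physical}, we show that bounded trajectories of physical event-systems last forever and extend to complex time.

In Section~\ref{sec:natural}, we carry out the first and third steps, which apply to all finite, natural event-systems.

In Section~\ref{sec:atomic}, we count atoms. This completes the proof of the main theorem (Theorem~\ref{thm:main}).

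Section~\ref{sec:general} is a supplement, on which that proof does not depend. It simplifies the third route as well, replacing the construction of invariant regions by a fixed-point lemma (Lemma~\ref{lem:fixed}).

\section{Basic Definitions and Notation}\label{sec:def}

We use the terminology of~\cite{AGHMR}, specialized to finite, physical event-systems. ``Monomial'' means a monic monomial in $X_1,\dots,X_n$, and includes $1$. A point is \emph{positive} iff it lies in $\MR^n_{>0}$, and \emph{non-negative} iff it lies in $\MR^n_{\geq0}$. Logarithms of positive points are taken coordinatewise.

\begin{definition}[Finite, physical event-system]
A \emph{finite, physical event-system} of dimension $n$ is a non-empty set $\CE=\{e_1,\dots,e_m\}$ of binomials
\[
e_j=\sigma_jM_j-\tau_jN_j,
\]
where $\sigma_j,\tau_j\in\MR_{>0}$ and $M_j,N_j$ are distinct monomials. Let $\bs\gamma_j\in\MZ^n$ be the exponent vector of $N_j$ minus that of $M_j$, and let
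\[
\bs P=\sum_{j=1}^m e_j\,\bs\gamma_j .
\]
The translates of the span of $\bs\gamma_1,\dots,\bs\gamma_m$ are the \emph{conservation classes}.
\end{definition}

In~\cite{AGHMR} the two monomials of an event are listed in a fixed order, and $n$ is taken as small as possible. Neither convention will matter here.

\begin{definition}[Event-process]
Let $\Omega\subseteq\MC$ be non-empty, open and simply-connected. An \emph{$\CE$-process} on $\Omega$ is a holomorphic map $\bs f:\Omega\to\MC^n$ with $\bs f'=\bs P\circ\bs f$.
\end{definition}

\begin{definition}[Natural event-system]
A point $\bs c$ is a \emph{strong equilibrium point} iff $e_j(\bs c)=0$ for all $j$. The event-system $\CE$ is \emph{natural} iff it has a positive strong equilibrium point.
\end{definition}

\begin{definition}[Atomic event-system]
The \emph{event-graph} has the monomials as vertices, and joins $QM_j$ to $QN_j$, in both directions, for each $j$ and each monomial $Q$. A variable $X_i$ is an \emph{atom} iff it is an isolated vertex. The event-system $\CE$ is \emph{atomic} iff the connected component of each monomial $M$ contains exactly one monomial in the atoms. We denote that monomial by $\widehat M$.
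\end{definition}

We need two standard facts about an equation $\bs x'=\bs F(\bs x)$ with $\bs F$ polynomial~\cite[Chapter~1]{CL}.

\begin{fact}\label{fact:real}
Two real or complex solutions on a real interval that agree at one time agree throughout. If $\bs F$ is real, $U\subseteq\MR^n$ is open and $\bs\alpha\in U$, then there is a maximal solution $\bs x:[0,T)\to U$ with $\bs x(0)=\bs\alpha$. If its image lies in a compact subset of $U$, then $T=\infty$.
\end{fact}

\begin{fact}[Cauchy]\label{fact:complex}
For each bounded $S\subseteq\MC^n$ there exists $\rho>0$ such that every point of $S$ is the value at $0$ of a holomorphic solution on the disk $|t|<\rho$.
\end{fact}

\begin{definition}[Trajectory]
The \emph{trajectory} from a positive point $\bs\alpha$ is the maximal solution $\bs x:[0,T)\to\MR^n_{>0}$ of $\bs x'=\bs P(\bs x)$ with $\bs x(0)=\bs\alpha$.
\end{definition}

Thus a trajectory is positive by definition, and what must be proved is that $T=\infty$.

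\section{Finite Physical Event-systems}\label{sec:physical}

In this section, $\CE$ is a finite, physical event-system. The first lemma is the well-known observation that bounded concentrations decay at most exponentially.

\begin{lemma}\label{lem:forever}
If a trajectory $\bs x:[0,T)\to\MR^n_{>0}$ is bounded, then $T=\infty$.
\end{lemma}
\begin{proof}
If $\gamma_{j,i}>0$ then $X_i$ divides $N_j$, and if $\gamma_{j,i}<0$ then $X_i$ divides $M_j$. So $X_i$ divides every term of $P_i=\sum_j\gamma_{j,i}(\sigma_jM_j-\tau_jN_j)$ that has a negative coefficient. Since $\bs x$ is bounded, there exists $L>0$ such that $x_i'\geq-Lx_i$ for all $i$. Hence $x_i(t)\geq x_i(0)\mathrm e^{-Lt}$. If $T$ were finite, $\bs x$ would stay in a compact subset of $\MR^n_{>0}$, contradicting Fact~\ref{fact:real}.
\end{proof}

The second lemma, a simpler case of~\cite[Lemma~4.4]{AGHMR}, is needed only because the main theorem is stated in complex time.

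\begin{lemma}\label{lem:complex}
Every bounded solution $\bs x:\MR_{\geq0}\to\MR^n$ of $\bs x'=\bs P(\bs x)$ is the restriction of an $\CE$-process.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:complex}, there exists $\rho>0$ such that for every $s\geq0$ there is a holomorphic solution $\bs f_s$ on the disk $|t-s|<\rho$ with $\bs f_s(s)=\bs x(s)$. By Fact~\ref{fact:real}, $\bs f_s$ agrees with $\bs x$ where both are defined. If two of the disks meet, their intersection is convex and contains an open interval of $\MR_{\geq0}$, so the two solutions agree on it by the identity theorem. The $\bs f_s$ therefore define a holomorphic solution on the union of the disks. This union is the open $\rho$-neighborhood of $\MR_{\geq0}$, which is convex and hence simply-connected.
\end{proof}

\section{Finite Natural Event-systems}\label{sec:natural}

In this section, we reduce the convergence of a trajectory to the positivity of one point.

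\begin{definition}[Lyapunov function~\cite{HJ}]
For positive points $\bs c$ and $\bs x$, let
\[
g_{\bs c}(\bs x)=\sum_{i=1}^n\Big(x_i\ln\frac{x_i}{c_i}-x_i+c_i\Big).
\]
\end{definition}

The $i^{\text{th}}$ summand has derivative $\ln(x_i/c_i)$. It decreases strictly to $0$ on $(0,c_i]$, and increases strictly to $\infty$ on $[c_i,\infty)$. Hence $g_{\bs c}\geq0$, its sublevel sets are bounded, and $g_{\bs c}(\bs x)\to0$ iff $\bs x\to\bs c$.

\begin{theorem}\label{thm:natural}
Let $\CE$ be a finite, natural event-system, and let $\bs x$ be a trajectory. Then:
\begin{enumerate}
\item $\bs x$ is bounded and is defined on $\MR_{\geq0}$.
\item There exist a non-negative strong equilibrium point $\bs q$ and times $t_k\to\infty$ with $\bs x(t_k)\to\bs q$.
\item If this point $\bs q$ is positive, then $\bs x(t)\to\bs q$ as $t\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u_j=\sigma_jM_j(\bs x)$ and $v_j=\tau_jN_j(\bs x)$. If $\bs c$ is \emph{any} positive strong equilibrium point, then $\bs\gamma_j\cdot\ln\bs c=\ln(\sigma_j/\tau_j)$, so $\bs\gamma_j\cdot(\ln\bs x-\ln\bs c)=\ln v_j-\ln u_j$. Therefore
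\begin{equation}\label{eq:descent}
\frac{d}{dt}\,g_{\bs c}(\bs x)=(\ln\bs x-\ln\bs c)\cdot\bs P(\bs x)=-\sum_{j=1}^m(u_j-v_j)(\ln u_j-\ln v_j)\leq0 .
\end{equation}

(1) Since $\CE$ is natural, we may fix one such $\bs c$. By~\eqref{eq:descent}, $\bs x$ stays in a sublevel set of $g_{\bs c}$. So it is bounded, and Lemma~\ref{lem:forever} applies.

(2) Let $C$ be an upper bound for all the $u_j$ and $v_j$. By the mean value theorem, the $j^{\text{th}}$ summand in~\eqref{eq:descent} is at least $(u_j-v_j)^2/C=e_j(\bs x)^2/C$. Integrating,
\[
\int_0^\infty\sum_{j=1}^m e_j(\bs x(t))^2\,dt\leq C\,g_{\bs c}(\bs x(0))<\infty .
\]
Hence the integrand tends to $0$ along some sequence $t_k\to\infty$. Passing to a subsequence, $\bs x(t_k)$ converges to a non-negative point $\bs q$, and $e_j(\bs q)=0$ for all $j$.

(3) If $\bs q$ is positive, then~\eqref{eq:descent} holds with $\bs c=\bs q$. So $g_{\bs q}(\bs x(t))$ is non-increasing. It tends to $0$ along the $t_k$, and therefore as $t\to\infty$. Hence $\bs x(t)\to\bs q$.
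\end{proof}

\section{Finite Natural Atomic Event-systems}\label{sec:atomic}

We can now prove the main theorem~\cite[Theorem~6.1]{AGHMR}. If a species were missing at $\bs q$, then some kind of atom would be missing altogether, although it was present at the start.

\begin{theorem}\label{thm:main}
Let $\CE$ be a finite, natural, atomic event-system of dimension $n$, and let $\bs\alpha\in\MR^n_{>0}$. There exist an open, simply-connected $\Omega\subseteq\MC$, an $\CE$-process $\bs f$ on $\Omega$ and a positive strong equilibrium point $\bs c$ such that:
\begin{enumerate}
\item $\MR_{\geq0}\subseteq\Omega$.
\item $\bs f(0)=\bs\alpha$.
\item $\bs f(t)\to\bs c$ as $t\to\infty$ through real values.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\bs x$ be the trajectory from $\bs\alpha$, and let $\bs q$ be as in Theorem~\ref{thm:natural}. By that theorem and Lemma~\ref{lem:complex}, it suffices to show that $\bs q$ is positive.

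For a monomial $M$, let $d(M)$ be the number of atoms in $\widehat M$, counted with multiplicity, that vanish at $\bs q$. Let $\bs w=\langle d(X_1),\dots,d(X_n)\rangle$.

Multiplying a path in the event-graph by a monomial gives another path. So $MN$ is connected to $\widehat M\widehat N$, and uniqueness gives $\widehat{MN}=\widehat M\widehat N$. Thus $d(MN)=d(M)+d(N)$. Since $M_j$ and $N_j$ are adjacent, it follows that $\bs w\cdot\bs\gamma_j=d(N_j)-d(M_j)=0$ for all $j$. Hence $\bs w\cdot\bs x$ is constant, and
\[
\bs w\cdot\bs\alpha=\bs w\cdot\bs q .
\]

Since $\sigma_jM_j(\bs q)=\tau_jN_j(\bs q)$, if a monomial vanishes at $\bs q$ then so do its neighbors, and so does its whole component. Hence
\[
q_i=0\iff\widehat{X_i}(\bs q)=0\iff w_i>0 .
\]
In particular $\bs w\cdot\bs q=0$, so $\bs w\cdot\bs\alpha=0$. As $\bs w$ is non-negative and $\bs\alpha$ is positive, $\bs w=\bs0$. Therefore no $q_i$ is zero.
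\end{proof}

\begin{note}
The limit lies in the conservation class of $\bs\alpha$, and depends only on that class. Indeed, let $\bs c$ and $\bs c'$ be positive strong equilibrium points in one class. Then $\ln\bs c-\ln\bs c'$ is orthogonal to every $\bs\gamma_j$, and hence to $\bs c-\bs c'$. So $\sum_i(c_i-c_i')(\ln c_i-\ln c_i')=0$, which forces $\bs c=\bs c'$. This argument does not use atoms.
\end{note}

\section{Finite Event-systems without the Atomic Hypothesis}\label{sec:general}

Without atoms, conservation laws need not keep a trajectory away from a boundary equilibrium. For example, $\CE=\{X_1-X_1^2\}$ has a single conservation class, and $0$ is a strong equilibrium point. The following theorem takes the place of the atom count.

\begin{theorem}\label{thm:persist}
Let $\CE$ be a finite, physical event-system, and let $\bs x$ be a bounded trajectory. Then $\inf_{t\geq0}x_i(t)>0$ for all $i$.
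\end{theorem}

This theorem is known. It is contained in~\cite{Cra} and in~\cite{OAI}, both of which treat the larger class of weakly reversible systems. Its proof here is indebted to~\cite{OAI} for two ideas. One is to test a point of size about $\langle h^{r_1},\dots,h^{r_n}\rangle$ against the linear function with coefficients $\bs r$; comparisons of monomials of this kind appear earlier in Anderson~\cite{And}. The other is to work upward from the least exponent, raising as many coordinates as possible. In~\cite{OAI} these ideas are used to build a finite family of affine functions, by choosing tolerances and offsets and gluing local families together. We instead minimize linear functions on the trajectory itself, and no such family is needed. We have not found the resulting fixed-point lemma in the literature.

Fix a non-principal ultrafilter $\CU$ on $\MZ_{>0}$, so that every sequence in $[-\infty,\infty]$ has a limit along $\CU$. We say that a statement holds \emph{for most $k$} iff it holds on a set in $\CU$.

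Let $K_1,K_2,\dots$ be non-empty compact subsets of $\MR^n_{>0}$ with bounded union. Let $h_k$ be the least coordinate of any point of $K_k$, and suppose that $h_k\to0$. The finitely many $k$ with $h_k\geq1$ will be ignored.

\begin{definition}[Order]
The \emph{order} of a bounded sequence $u$ of non-negative reals is
\[
\ord u=\lim_{\CU}\frac{\ln u(k)}{\ln h_k}\in[0,\infty],
\]
where the quotient is $\infty$ if $u(k)=0$. A \emph{selection} is a sequence $\bs y$ with $\bs y(k)\in K_k$ for all $k$. Its order is $\ord\bs y=\langle\ord y_1,\dots,\ord y_n\rangle\in[0,1]^n$.
\end{definition}

Sequences are added and compared termwise. Multiplying by a positive constant does not change the order, and $u\leq v$ implies $\ord u\geq\ord v$. Since $\max(u,v)\leq u+v\leq2\max(u,v)$, we also have $\ord(u+v)=\min(\ord u,\ord v)$.

The next lemma finds a linear function whose coefficients are the orders of its own minimizer.

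\begin{lemma}\label{lem:fixed}
For each $\bs r\in[0,1]^n$, let $\bs y^{\bs r}$ be a selection such that $\bs r\cdot\bs y^{\bs r}\leq\bs r\cdot\bs y$ for all selections $\bs y$. Then there exists $\bs r\neq\bs0$ with $\ord\bs y^{\bs r}=\bs r$.
\end{lemma}
\begin{proof}
By a \emph{box} we mean a product $B\subseteq[0,1]^n$ whose factors are one and the same interval $[s,1]$ for the indices in some set $I$, and single points for the other indices. Call $B$ \emph{stable} iff $\ord\bs y^{\bs r}\in B$ for all $\bs r\in B$. We must find a stable box that is a single point other than $\bs0$.

We first show how to shrink a stable box $B$ with $I\neq\varnothing$ and $s<1$. Let $\bs b$ be its least corner. For each selection $\bs y$, let
\[
\Delta(\bs y)=\bs b\cdot\bs y-\bs b\cdot\bs y^{\bs b}\geq0,\qquad J(\bs y)=\{i\in I\mid\ord y_i>s\}.
\]
Among the selections with $\ord\Delta(\bs y)>s$, of which $\bs y^{\bs b}$ is one, choose $\bs y$ so that $J=J(\bs y)$ is as large as possible. Choose $s'\in(s,1]$ such that $\ord\Delta(\bs y)\geq s'$ and $\ord y_i\geq s'$ for all $i\in J$. Form a box $B'\subseteq B$ by replacing the factor $[s,1]$ with $[s',1]$ for $i\in J$, and with $\{s\}$ for $i\in I\setminus J$.

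Claim: $B'$ is stable. Let $\bs r\in B'$ and $\bs z=\bs y^{\bs r}$. Since $\bs r$ agrees with $\bs b$ outside $J$, the inequality $\bs r\cdot\bs z\leq\bs r\cdot\bs y$ can be written
\[
\Delta(\bs z)+\sum_{i\in J}(r_i-s)z_i\;\leq\;\Delta(\bs y)+\sum_{i\in J}(r_i-s)y_i .
\]
All terms are non-negative, each $r_i-s$ is a positive constant, and the right side has order at least $s'$. Hence $\ord\Delta(\bs z)\geq s'$, and $\ord z_i\geq s'$ for all $i\in J$. By the maximality of $J$, we have $\ord z_i\leq s$ for all $i\in I\setminus J$. Since $B$ is stable, we also have $\ord\bs z\in B$. Together these give $\ord\bs z\in B'$, as claimed.

The whole cube $[0,1]^n$ is stable. When we shrink it, $\bs b=\bs0$ and $\Delta$ vanishes, so all selections compete. One of them has a coordinate equal to $h_k$ for each $k$. This is the same coordinate for most $k$, and so it has order $1$. Hence $J\neq\varnothing$, and we obtain a stable box that omits $\bs0$.

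Among the stable boxes that omit $\bs0$, take one of least dimension, and suppose that it is not a point. Keeping $I$ and the one-point factors fixed, increase $s$ to the largest value for which the box is stable. There is a largest value, because stability passes to the intersection of nested boxes. By the minimality of the dimension, we still have $s<1$. Now shrink this box. If $J=I$, we contradict the maximality of $s$. If $J\neq I$, we contradict the minimality of the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
By Lemma~\ref{lem:forever}, $\bs x$ is defined on $\MR_{\geq0}$. Suppose the conclusion fails. Then the sets $K_k=\bs x([0,k])$ satisfy $h_k\to0$. For $\bs r\in[0,1]^n$, let $t_k(\bs r)$ be the earliest time at which $\bs r\cdot\bs x$ attains its minimum on $[0,k]$, and let $\bs y^{\bs r}(k)=\bs x(t_k(\bs r))$. By Lemma~\ref{lem:fixed}, fix $\bs r\neq\bs0$ such that $\bs y=\bs y^{\bs r}$ has order $\bs r$.

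The constant selection $\bs x(0)$ has order $\bs0$, so $t_k(\bs r)>0$ for most $k$. This has two consequences. First, $\bs r\cdot\bs x$ is not constant, so $\bs r\cdot\bs\gamma_j\neq0$ for some $j$. Second, taking the derivative from the left at the minimum,
\begin{equation}\label{eq:min}
\bs r\cdot\bs P(\bs y(k))\leq0\quad\text{for most }k.
\end{equation}
On the other hand, for each $j$,
\[
\lim_{\CU}\frac{1}{\ln h_k}\ln\frac{\tau_jN_j(\bs y(k))}{\sigma_jM_j(\bs y(k))}
=\lim_{\CU}\frac{\ln(\tau_j/\sigma_j)+\bs\gamma_j\cdot\ln\bs y(k)}{\ln h_k}
=\bs r\cdot\bs\gamma_j .
\]
Since $\ln h_k<0$, it follows that whenever $\bs r\cdot\bs\gamma_j\neq0$, the number $e_j(\bs y(k))$ is non-zero and has the sign of $\bs r\cdot\bs\gamma_j$ for most $k$. Hence $\bs r\cdot\bs P(\bs y(k))=\sum_j(\bs r\cdot\bs\gamma_j)\,e_j(\bs y(k))>0$ for most $k$, contradicting~\eqref{eq:min}.
\end{proof}

\begin{corollary}\label{cor:general}
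Theorem~\ref{thm:main} holds for every finite, natural event-system, atomic or not.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:persist}, the point $\bs q$ of Theorem~\ref{thm:natural} is positive. So the trajectory tends to $\bs q$, and Lemma~\ref{lem:complex} extends it to an $\CE$-process.
\end{proof}

\begin{note}
Corollary~\ref{cor:general} is the statement of Open Problem~2 in~\cite{AGHMR}. Open Problem~1 and Theorem~5.15 of that paper also include two uniqueness statements, which are given by Fact~\ref{fact:real} and the note in Section~\ref{sec:atomic}. They further ask for a bounded, non-negative solution on $\MR_{\geq0}$ from each non-negative point $\bs\alpha$. By~\eqref{eq:descent}, the trajectories from $\bs\alpha+\langle\varepsilon,\dots,\varepsilon\rangle$, for $0<\varepsilon\leq1$, lie in a common sublevel set of $g_{\bs c}$. By continuous dependence on initial conditions, the solution from $\bs\alpha$ stays in the closure of that set while it exists. So it exists for all $t\geq0$, and Lemma~\ref{lem:complex} applies. Like every solution, it remains in its conservation class.
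\end{note}

\section{Conclusion}

The approach to equilibrium rests on little machinery. In particular:
\begin{enumerate}
\item For finite, natural event-systems, the single identity~\eqref{eq:descent} bounds the trajectory, supplies a limit point that is a strong equilibrium, and gives convergence if that point is positive (Theorem~\ref{thm:natural}).
\item If the event-system is atomic, one conservation law shows that the point is positive (Theorem~\ref{thm:main}).
\item If it is not, one linear function still suffices, and a fixed-point lemma finds it (Theorem~\ref{thm:persist}).
\end{enumerate}
The last argument is not constructive. It produces neither a numerical lower bound on concentrations nor the invariant polytopes of~\cite{OAI}. It would be interesting to have a quantitative form of Lemma~\ref{lem:fixed} with a comparably short proof.

\end{document}
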